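# Short proofs of the Shelah–Villaveces theorems on splitting and limit models

Claude

*Autonomous unpublished manuscript*

## 1. Results

Throughout, $K$ is an abstract elementary class with arbitrarily large models, and $\mathrm{LS}(K)\le\mu<\lambda$. We assume that $K$ is categorical in $\lambda$ and has no maximal model of size less than $\lambda$. We work in ZFC. All embeddings are $K$-embeddings, and *small* means of size at most $\mu$.

A *base* is an amalgamation base in $K_\mu$. For models in $K_\mu$, write $P<_uQ$ if $Q$ is universal over $P$. Write $P\ll Q$ if $P\le B<_uQ$ for some $B$. The following facts are immediate:

- A model with a universal extension is a base.
- If $P'\le P\ll Q\le Q'$, then $P'\ll Q'$.
- If $P$ is a base and $P\ll Q$, then $P<_uQ$.

A *chain* is an increasing continuous sequence in $K_\mu$. It is *universal* if consecutive terms are related by $<_u$, and a *$\ll$-chain* if they are related by $\ll$. For limit $\delta<\mu^+$, the last term of a universal chain $\langle M_i:i\le\delta\rangle$ is a *$(\mu,\delta)$-limit over $M_0$*.

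A Galois type $p$ over a base $P$ *$\mu$-splits* over $P_0\le P$ if there are bases $B,B'$ between $P_0$ and $P$, and an isomorphism $h:B\to B'$ over $P_0$, with $h(p|B)\ne p|B'$.

Shelah and Villaveces [SV] state two principal results, both under GCH and a diamond principle: local character of splitting (Theorem 2.2.1) and uniqueness of limit models (Theorem 3.3.7). We prove the following.

**Theorem A.** *Let $\langle M_i:i\le\delta\rangle$ be a universal chain, where $\delta<\mu^+$ is a limit and $M_\delta$ is a base. For every Galois type $p$ over $M_\delta$ there is $i<\delta$ such that $p$ does not $\mu$-split over $M_i$.*

**Theorem B.** *Assume one of the following.*

- **(U)** *The union of any nonempty increasing sequence of fewer than $\mu^+$ limit models of size $\mu$ is a base.*
- **(R)** *In the model of size $\lambda$, every submodel $P\in K_\mu$ satisfies $P\ll Q$ for some submodel $Q$.*

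*Then a $(\mu,\theta_1)$-limit over $M$ and a $(\mu,\theta_2)$-limit over $M$ are isomorphic over $M$. In particular, this holds if $K_\mu$ has amalgamation, and it holds if $\lambda=\mu^+$.*

### Previous results

Boney, Grossberg, VanDieren and Vasey [BGVV] repaired the proof of Theorem 2.2.1. Their argument uses club guessing and an analysis of weak local character, continuity and alternations. It needs all limit models to be bases, which follows from diamond or from amalgamation.

VanDieren found gaps in the proof of Theorem 3.3.7. With an added assumption on unions of the same kind as (U), she proved it for $\lambda=\mu^+$ [VD1]. She later treated $\lambda=\mu^{+n}$ with $\mu>\mathrm{LS}(K)$ a successor [VD2]. The preprint [BVV] states the latter case without the added assumption, under GCH and weak diamonds, and records the general statement as open.

With amalgamation, Vasey [Va1] proved uniqueness for every $\lambda>\mu$. The simplest route I know to that result combines four pieces:

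1. local character [BGVV];
2. symmetry [Va1];
3. uniqueness of nonforking extensions [Va2];
4. the theory of reduced and full towers, as streamlined in [Va3].

### What is new, and what is not proved

Theorem A is Theorem 2.2.1 at full strength, with its set-theoretic hypotheses removed. Theorem B(U) allows every $\lambda>\mu\ge\mathrm{LS}(K)$ and includes Vasey's uniqueness theorem. The case $\lambda=\mu^+$ needs no additional hypothesis.

The main simplification is Lemmas 3 and 4, which replace club guessing and the case analysis by a closure argument. They also show that the space of global types is scattered. Cantor–Bendixson rank then gives invariance, uniqueness, local character and continuity together. Reduced and full towers are not used.

**I do not prove Theorem 3.3.7 without (U) or (R).** To my knowledge that statement remains open. Section 7 identifies the step of this proof that would need to be replaced.

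### Background

Besides the AEC axioms and elementary set theory and model theory, we use only the existence of Ehrenfeucht–Mostowski models [Sh, IV.0.8–0.9]. This gives a functor $\mathrm{EM}$ from linear orders to $K$. The model $\mathrm{EM}(I)$ contains $I$ and consists of the values of at most $\mu$ terms on finite increasing tuples from $I$. Order embeddings act by substitution.

A model of size at most $\lambda$ extends to one of size $\lambda$. By categoricity it therefore embeds in $\mathrm{EM}(\lambda)$.

## 2. An ambient model

We begin with the usual back-and-forth argument.

**Lemma 1.** *Let $\delta\le\mu^+$ be a limit, $\langle M_i:i<\delta\rangle$ a universal chain, and $\langle P_i:i<\delta\rangle$ a $\ll$-chain. Every embedding $f_0:M_0\to P_0$ extends to an isomorphism $f$ between the unions, with $P_i\subseteq f(M_{i+1})$ for all $i$.*

*Proof.* Given $f_i:M_i\to P_i$, choose $P_i\le B<_uP_{i+1}$. Universality gives first $g:B\to M_{i+1}$ with $gf_i=\mathrm{id}$, and then $f_{i+1}:M_{i+1}\to P_{i+1}$ with $f_{i+1}g=\mathrm{id}$. Thus $f_{i+1}$ extends $f_i$ and its range contains $P_i$. Take unions at limits. ∎

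Both theorems provide a universal chain $\langle M_n:n\le\omega\rangle$, as an initial segment of a given chain. Put $M=M_0$.

Every extension $P\in K_\mu$ of $M$ embeds in $M_1$, so $P\ll Q$ for a copy $Q$ of the base $M_2$. We can therefore fix a $\ll$-chain $\langle N_\alpha:\alpha<\mu^+\rangle$ with $N_0=M$ and each $N_{\alpha+1}$ a base. Let $N$ be its union. Universal extensions are proper, so $|N|=\mu^+$.

The model $N$ is universal over each base $B\le N$, because $B\ll N_\alpha$ for large $\alpha$. Hence an embedding $B\to N$ extends to every larger small submodel of $N$.

Call a map between small subsets of $N$ *elementary* if it is a restriction of an embedding $B\to N$, for some base $B\le N$. Elementary maps are closed under inverse and composition, and they extend to any larger small domain.

For finite tuples $a,b$ in $N$ and small $A\subseteq N$, write $a\equiv_Ab$ if some elementary map fixes $A$ pointwise and sends $a$ to $b$. The equivalence classes are the *types over $A$*. Every type over $N_\alpha$ is realized in $N_{\alpha+1}$, so there are at most $\mu$ types over a small set. Over a base these are the Galois types, by universality and the next lemma.

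**Lemma 2.** *Let $B,B'\le N$ be bases, and let $f:B\to P$ and $g:B'\to P$ be embeddings into any model. If $f(x)=g(y)$ for possibly infinite tuples $x,y$, then $x\mapsto y$ is elementary.*

*Proof.* We may assume that $P$ is small. Choose $e:P\to N$ with $eg=\mathrm{id}_{B'}$. Then $ef(x)=y$. ∎

Identify $N$ with a submodel of $\mathrm{EM}(\lambda)$. Extend $\lambda$ to a $\mu^{++}$-saturated, strongly $\mu^{++}$-homogeneous dense linear order $\mathbb I$, and put $E=\mathrm{EM}(\mathbb I)$.

For each finite tuple $a$ in $\mathrm{EM}(\lambda)$ fix a representation $a=\tau(\xi_1,\dots,\xi_m)$, where $\tau$ is a tuple of terms and $\xi_1<\dots<\xi_m<\lambda$. Given a small $Y\subseteq\lambda$, let $y_k$ be the least element of $Y\cup\{\infty\}$ that is $\ge\xi_k$. The *pattern of $a$ over $Y$* is
$$(\tau,\ y_1,\dots,y_m,\ \{k:\xi_k=y_k\}).$$
There are at most $\mu$ patterns over $Y$, and the pattern determines the order type of $(\xi_k)$ over $Y$. Consequently:

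> **(P)** Tuples with the same pattern over $Y$ are conjugate by an automorphism of $E$ fixing $\mathrm{EM}(Y)$. If they lie in $N$, then by Lemma 2 they have the same type over $N\cap\mathrm{EM}(Y)$.

## 3. Global types and Theorem A

In this section assume that $M_\omega$ is a base. This holds in Theorem A and under (U).

A *global type* $q$ is a family of types $q|A$, one for each small $A\subseteq N$, that is coherent under restriction.

**Lemma 3.** *There are an increasing continuous sequence $\langle G_\alpha:\alpha<\mu^+\rangle$ of small sets of global types and a club $C\subseteq\mu^+$ such that, for $\delta\in C$, every type over $N_\delta$ has exactly one extension in $G_\delta$.*

*Proof.* Choose an increasing continuous sequence of small sets $X_\alpha\subseteq\lambda$ with $N_\alpha\subseteq\mathrm{EM}(X_\alpha)$. Say that a pattern $\pi$ *occurs at $\alpha$* if some tuple of $N$ has pattern $\pi$ over $X_\alpha$.

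Suppose that $a$ witnesses an occurrence of $\pi$ at $\alpha$, and $b$ witnesses one at $\beta\ge\alpha$. The parameters $y_k$ of $\pi$ lie in $X_\alpha\cup\{\infty\}$, so $b$ also has pattern $\pi$ over $X_\alpha$. By (P), $a\equiv_{N_\alpha}b$. Thus, if $\pi$ occurs unboundedly often, its witnesses define a global type $q_\pi$.

Let $G_\alpha$ consist of those $q_\pi$ whose parameters lie in $X_\alpha\cup\{\infty\}$. Each pattern has finitely many parameters, and each $X_\alpha$ supplies at most $\mu$ patterns. So there is a club $C$ of limit ordinals $\delta$ such that:

- if a pattern with parameters in $X_\delta\cup\{\infty\}$ occurs only boundedly often, all its occurrences are below $\delta$;
- distinct members of $G_\delta$ differ over $N_\delta$.

Let $\delta\in C$, and let $a\in N$ have pattern $\pi$ over $X_\delta$. By the first condition, $q_\pi$ exists, lies in $G_\delta$, and extends $\mathrm{tp}(a/N_\delta)$. The second condition gives uniqueness. ∎

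**Lemma 4.** *Let $D$ be a nonempty family of types over small sets, each of which has an extension in $D$ over every larger small set. Then some member of $D$ has exactly one extension in $D$ over every larger small set.*

*Proof.* Otherwise each member of $D$ has two extensions in $D$ over every sufficiently large $N_\alpha$. We can then choose $\alpha_0<\alpha_1<\cdots$ in $C$ and an increasing sequence of types $p_n\in D$ over $N_{\alpha_n}$ such that
$$p_{n+1}\ne q_n|N_{\alpha_{n+1}},$$
where $q_n$ is the extension of $p_n$ in $G_{\alpha_n}$. Put $\delta=\sup_n\alpha_n\in C$. By Lemma 1, $N_\delta\cong M_\omega$, so $N_\delta$ is a base.

We claim that the $p_n$ have a common realization. Choose $a_n\models p_n$. Since $a_{n+1}\equiv_{N_{\alpha_n}}a_n$, we can recursively choose elementary maps $h_n$ on $N_{\alpha_n}\cup a_n$ such that $h_n(a_n)=a_0$ and $h_{n+1}$ agrees with $h_n$ on $N_{\alpha_n}$. The map $h=\bigcup_n(h_n|N_{\alpha_n})$ embeds the base $N_\delta$, so it is elementary. Extend $h^{-1}$ to $a_0$. The image $a$ of $a_0$ realizes every $p_n$.

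Now $\mathrm{tp}(a/N_\delta)$ extends to some $q\in G_\delta$, and $q\in G_{\alpha_n}$ for some $n$. By uniqueness $q=q_n$. But $q$ extends $p_{n+1}$, a contradiction. ∎

**Lemma 5.** *Suppose a small set $A_q\subseteq N$ is assigned to each global type $q$. Let $\langle P_i:i\le\delta\rangle$ be a universal chain in $N$, with $\delta<\mu^+$ a limit and $P_\delta$ a base. For every type $p$ over $P_\delta$ there are an embedding $f:P_\delta\to N$, a global extension $q$ of $f(p)$, and $i<\delta$ with $A_q\subseteq f(P_i)$.*

*Proof.* Shrink $C$ so that, for $\gamma\in C$ and $q\in G_\gamma$, the set $A_q$ lies in some $N_\alpha$ with $\alpha<\gamma$. Choose an increasing continuous sequence $\langle\alpha_i:i\le\delta\rangle$ in $C$ with $P_0\le N_{\alpha_0}$. Lemma 1 gives $f:P_\delta\cong N_{\alpha_\delta}$ with $N_{\alpha_i}\subseteq f(P_{i+1})$. Take the extension $q\in G_{\alpha_\delta}$ of $f(p)$. ∎

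**Proof of Theorem A.** Given a global type $q$, apply Lemma 4 to
$$D=\{h(q|A):h\text{ is elementary with domain }A\}.$$
This family is closed under elementary maps. So we may take the resulting member of $D$ to be $q|A_q$ for some small set $A_q$.

Let $h$ be elementary, with domain $B\supseteq A_q$, and fix $A_q$ pointwise. Then $h(q|B)$ and $q|h(B)$ both belong to $D$ and extend $q|A_q$, so they are equal. Thus no restriction of $q$ splits over a model containing $A_q$.

Embed $M_\delta$ in $N$ over $M$, and apply Lemma 5 to the given chain and type. Then $f(p)$ does not $\mu$-split over $f(M_i)$. Hence $p$ does not $\mu$-split over $M_i$. ∎

## 4. Rank and symmetry

Assume (U) in Sections 4 and 5. In particular, limit models are bases. By induction every $N_\alpha$ is a base, so $\langle N_\alpha\rangle$ is universal. Lemma 1 with $\delta=\mu^+$ now shows that **every elementary map extends to an automorphism of $N$**.

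Topologize the global types with the basic open sets $\{q:q|A=p\}$, for small $A$. Automorphisms of $N$ act by homeomorphisms. Every nonempty set of global types has an isolated point: apply Lemma 4 to the restrictions of its members. Hence every global type has an ordinal Cantor–Bendixson rank, which we use as Morley did in first-order logic.

Say that $q$ is *based on* a small set $A$ if every other global extension of $q|A$ has smaller rank than $q$. Every global type is based on some small set, and then on every larger one. We need four properties.

1. **Invariance.** A type based on $A$ is fixed by $\mathrm{Aut}(N/A)$.
2. **Uniqueness.** Two types based on $A$ that agree over $A$ are equal. So at most $\mu$ types are based on $A$.
3. **Local character.** Let $\langle P_i:i\le\delta\rangle$ be a universal chain in $N$, with $\delta$ a limit. Every type over $P_\delta$ has a global extension based on some $P_i$ with $i<\delta$.
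4. **Continuity.** For such a chain, if $q$ is based on $P_0$ and $a\models q|P_i$ for all $i<\delta$, then $a\models q|P_\delta$.

The first two follow from the definition. For the third, apply Lemma 5 with $q$ based on $A_q$, extend $f$ to an automorphism, and pull $q$ back. For the fourth, apply local character to $\mathrm{tp}(a/P_\delta)$ and then use uniqueness.

The next lemma is a form of Shelah's argument that an order produces too many types. Vasey [Va1] likewise uses EM models to exclude orders of length $\mu^+$.

**Lemma 6.** *Let $A\subseteq N$ be small and let $\langle c_\alpha:\alpha<\mu^+\rangle$ be finite tuples in $N$. There are $\alpha<\beta$ with $c_\alpha c_\beta\equiv_Ac_\beta c_\alpha$.*

*Proof.* Let $\kappa$ be least with $2^\kappa>\mu$, and order ${}^\kappa2$ lexicographically. The set $J_0$ of eventually zero sequences is small. Let $J$ consist of $J_0$ and $\mu^+$ other sequences. Between any two points of $J\setminus J_0$ lies a point of $J_0$.

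Choose a small $Y\subseteq\lambda$ with $A\subseteq\mathrm{EM}(Y)$. By counting patterns and applying Ramsey's theorem, pass to an infinite subsequence on which $c_\alpha=\tau(\bar\xi_\alpha)$ for a fixed $\tau$, and all increasing pairs $(\bar\xi_\alpha,\bar\xi_\beta)$ have the same order type over $Y$. Fix $\alpha<\beta$ in this subsequence and a base $B\le N$ containing $A\cup c_\alpha\cup c_\beta$.

By compactness, stretch this indiscernible sequence of index tuples to one indexed by $J$ inside $\mathbb I$. We obtain tuples $d_t\in E$ for $t\in J$ and, for $s<t$, automorphisms $\sigma_{st}$ of $E$ over $A$ with
$$\sigma_{st}(c_\alpha,c_\beta)=(d_s,d_t).$$
Choose $P\le E$ of size at most $\mu^+$ containing all the $\sigma_{st}(B)$, and an embedding $e:P\to\mathrm{EM}(\lambda)$.

The set $e(A\cup\bigcup_{s\in J_0}d_s)$ is small. By (P), some automorphism $\rho$ of $E$ fixes it pointwise and sends $e(d_t)$ to $e(d_{t'})$, for some $t<t'$ in $J\setminus J_0$. Choose $s\in J_0$ with $t<s<t'$. The embeddings $\rho e\sigma_{ts}$ and $e\sigma_{st'}$ of $B$ agree on $A$, and
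$$\rho e\sigma_{ts}(c_\alpha,c_\beta)=(e(d_{t'}),e(d_s))=e\sigma_{st'}(c_\beta,c_\alpha).$$
Lemma 2 finishes the proof. ∎

**Lemma 7 (Symmetry).** *Let $p,q$ be based on $A$, with $a\models p|A$ and $b\models q|A$. Let $B_a\supseteq A\cup a$ and $B_b\supseteq A\cup b$ be small. There is $g\in\mathrm{Aut}(N/A)$ with*
$$g(a)\models p|B_b\qquad\text{and}\qquad b\models q|g(B_a).$$

*Proof.* Choose $a'\models p|B_b$ and $b'\models q|B_a$. For each $\alpha$ with $A\subseteq N_\alpha$, choose $a_\alpha,b_\alpha\in N_{\alpha+1}$ realizing $p|N_\alpha$ and $q|N_\alpha$.

For $\alpha<\beta$ we have $(a_\beta,b_\alpha)\equiv_A(a',b)$. Indeed, an automorphism over $A$ taking $b_\alpha$ to $b$ fixes $p$, so it takes $a_\beta$ to a realization of $p|(A\cup b)$. Similarly $(a_\alpha,b_\beta)\equiv_A(a,b')$.

Lemma 6, applied to $c_\alpha=a_\alpha b_\alpha$, now gives $(a,b')\equiv_A(a',b)$. An automorphism $g$ witnessing this fixes $q$ and is as required. ∎

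## 5. Theorem B under (U)

We build a rectangle whose two edges witness the two limits. The design follows Shelah's argument for good frames [Sh, II.4.8]. The next lemma is also his [Sh, II.1.16].

**Lemma 8.** *Let $\langle P_i:i\le\mu\rangle$ be a chain of bases in $N$ such that $P_{i+1}$ realizes every 1-type over $P_i$. Then $P_0<_uP_\mu$.*

*Proof.* Let $Q\in K_\mu$ extend $P_0$. We may assume $Q\le N$. Enumerate $Q$ as $\{c_i:i<\mu\}$. We build increasing embeddings $f_i:P_i\to N$, with $f_0=\mathrm{id}$ and $c_i\in f_{i+1}(P_{i+1})$, taking unions at limits.

Given $f_i$, extend it to an automorphism $g$. By hypothesis, some $h\in\mathrm{Aut}(N/P_i)$ sends an element of $P_{i+1}$ to $g^{-1}(c_i)$. Put $f_{i+1}=gh|P_{i+1}$.

By coherence $Q\le f_\mu(P_\mu)$, so $f_\mu^{-1}$ embeds $Q$ in $P_\mu$ over $P_0$. ∎

The following lemma adds one row. We allow the empty tuple, whose global type is based on every small set.

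**Lemma 9.** *Let $\langle P_j:j\le\delta\rangle$ be a chain of bases in $N$, with $\delta<\mu^+$ a limit. For $j<\delta$, let $q_j$ be based on $P_j$ and let $b_j\in P_{j+1}$ realize $q_j|P_j$. There is a universal chain $\langle P'_j:j\le\delta\rangle$ in $N$ such that:*

- *$P_j<_uP'_j$ for nonlimit $j$;*
- *$b_j\models q_j|P'_j$ for all $j<\delta$.*

*If the given chain is universal, we can also make $P'_\delta$ realize any one prescribed type over $P_\delta$.*

*Proof.* If a type is prescribed, use local character to extend it to a global type $p$ based on $P_k$, with $k$ nonlimit. Otherwise let $p$ be the type of the empty tuple, and let $k=0$.

We construct automorphisms $f_j$ for $j\le\delta$, a universal chain $\langle Q_j\rangle$, and a tuple $a\in Q_k$, such that:

1. $f_j$ agrees with $f_i$ on $P_i$ for $i<j$;
2. $f_j(P_j)\le Q_j$, and $f_j(P_j)<_uQ_j$ for nonlimit $j$;
3. $f_j^{-1}(a)\models p|P_j$ for $j\ge k$;
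4. $b_j\models q_j|f_{j+1}^{-1}(Q_j)$.

Start with $f_0=\mathrm{id}$. For nonlimit $j$, once $f_j$ is given, let $Q_j$ be a sufficiently large $N_\alpha$. When $j=k$, first choose $a$ satisfying (3) and include it in $Q_k$.

Given $f_j$ and $Q_j$, apply Lemma 7 over $P_j$ to
$$f_j^{-1}(a)\in f_j^{-1}(Q_j)\qquad\text{and}\qquad b_j\in P_{j+1},$$
with the types $p$ and $q_j$. If $j<k$, use the empty tuple and its type in place of $a$ and $p$. For the resulting $g$, put $f_{j+1}=f_jg^{-1}$. This gives (1) and (4), and it gives (3) when $j\ge k$.

At a limit $j$, put $Q_j=\bigcup_{i<j}Q_i$. The map $\bigcup_{i<j}(f_i|P_i)$ embeds the base $P_j$, so it extends to an automorphism $f_j$. Since $f_j^{-1}f_i$ fixes $P_i$, the tuple $f_j^{-1}(a)$ realizes $p|P_i$ whenever $k\le i<j$. So (3) follows from continuity, or is trivial if $a$ is empty.

Finally put $P'_j=f_\delta^{-1}(Q_j)$. The automorphism $f_\delta^{-1}f_{j+1}$ fixes $P_{j+1}$ pointwise, and hence fixes $b_j$ and $q_j$. So (4) gives $b_j\models q_j|P'_j$. Conditions (1)–(3) give the other assertions. ∎

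**Proof of Theorem B under (U).** Put $\delta_\ell=\mu\cdot\mu\cdot\theta_\ell$, using ordinal multiplication. We build bases $M^i_j\le N$, for $i\le\delta_1$ and $j\le\delta_2$, increasing and continuous in both indices. Row $0$ is $\langle N_j:j\le\delta_2\rangle$. Successor rows come from Lemma 9, and limit rows are unions.

Every nonlimit row and every nonlimit column is then a universal chain, so its entries are bases. If $i$ and $j$ are both limits, then
$$M^i_j=\bigcup_{j'<j}M^i_{j'+1}$$
is an increasing union of limit models. It is a base by (U).

It remains to specify the input to Lemma 9.

*Rows.* Let $\beta<\delta_1$ be a multiple of $\mu$. Once row $\beta$ is built, list the 1-types over $M^\beta_{\delta_2}$, using the successor ordinals $i\in(\beta,\beta+\mu)$ as indices. Each such row $i$ is universal. When passing to row $i+1$, realize an extension of the $i$-th type.

*Columns.* Initially every $b_j$ is empty. For each multiple $\gamma<\delta_2$ of $\mu$, partition the successor ordinals in $(\gamma,\gamma+\mu)$ into sets $Z^i_\gamma$, for $i<\delta_1$, each of size $\mu$.

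After building a nonlimit row $i$, assign to each global 1-type $q$ based on $M^i_{\gamma+1}$ its own column $j\in Z^i_\gamma$. Put $q_j=q$, and choose $b_j\in M^i_{j+1}$ realizing $q|M^i_j$. Keep this pair in all later rows. The relation $b_j\models q_j|M^{i'}_j$ persists for all $i'\ge i$: at successors by Lemma 9, and at limits by continuity along column $j$.

Now write $R_i=M^i_{\delta_2}$, $T_j=M^{\delta_1}_j$ and $L=M^{\delta_1}_{\delta_2}$. By construction, $R_{\beta+\mu}$ realizes every 1-type over $R_\beta$.

Likewise $T_{\gamma+\mu}$ realizes every 1-type over $T_\gamma$. To see this, extend the type to $T_{\gamma+1}$. By local character along column $\gamma+1$, it extends further to a global type based on some $M^i_{\gamma+1}$ with $i$ nonlimit. The element $b_j$ assigned to that global type realizes it over $T_j$ and lies in $T_{\gamma+\mu}$.

By Lemma 8, both
$$\langle R_{\mu\cdot\mu\cdot\nu}:\nu<\theta_1\rangle\qquad\text{and}\qquad\langle T_{\mu\cdot\mu\cdot\nu}:\nu<\theta_2\rangle$$
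are universal chains. Both have union $L$, and both start above $M$. By Lemma 1, each of the two given limit models is isomorphic to $L$ over $M$. ∎

## 6. Theorem B under (R)

This case uses only Lemma 1, because the rectangle consists of EM models. For earlier uses of EM models in this problem, see [BVV, §4].

Let $J=\mu^{<\omega}$, ordered lexicographically. It contains an ordered sum of $\mu$ copies of itself. Every ordinal $\alpha$ with $1<\alpha<\mu^+$ is a sum, of length at most $\mu$, of smaller ordinals. By induction, every ordinal below $\mu^+$ embeds in $J$.

Let $I_i$ be the sum of $i$ copies of $J$ in reverse order, so that $I_{i+1}=J+I_i$. For $\mu\le\alpha<\mu^+$ and $i\le\theta_1$, put
$$P(\alpha,i)=\mathrm{EM}(\alpha+I_i).$$
The model $\mathrm{EM}(\lambda+I_i)$ has size $\lambda$. By (R), there is a small $u$ with $\alpha\subseteq u\subseteq\lambda$ and $P(\alpha,i)\ll\mathrm{EM}(u+I_i)$. The well-order $u\setminus\alpha$ embeds both in $J$ and in $[\alpha,\beta)$ for some $\beta<\mu^+$. Therefore
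$$P(\alpha,i)\ll P(\alpha,i+1)\qquad\text{and}\qquad P(\alpha,i)\ll P(\beta,i).$$

Since $M$ embeds in $\mathrm{EM}(\lambda)$, it embeds in some $P(\alpha_0,0)$. Choose an increasing continuous sequence $\langle\alpha_j:j\le\theta_2\rangle$ with $P(\alpha_j,\theta_1)\ll P(\alpha_{j+1},\theta_1)$. Then
$$\langle P(\alpha_{\theta_2},i):i<\theta_1\rangle\qquad\text{and}\qquad\langle P(\alpha_j,\theta_1):j<\theta_2\rangle$$
are $\ll$-chains with the same union. By Lemma 1, both given limit models are isomorphic to this union by maps extending the same embedding of $M$. Hence they are isomorphic over $M$.

Finally, amalgamation in $K_\mu$ implies (U). If $\lambda=\mu^+$, the model of size $\lambda$ is the model $N$ of Section 2, which satisfies (R). This completes the proof of Theorem B. ∎

## 7. The remaining case

Under the set-theoretic hypotheses of [SV], limit models are bases [SV, Fact 1.3.10]. Beyond that fact, Sections 4 and 5 use (U) once: to see that $M^i_j$ is a base when $i$ and $j$ are both limits. Establishing this from categoricity would give the unrestricted Theorem 3.3.7. I have not been able to do so.
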